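\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CP}{{\mathbb CP}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\area}{{\rm area\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\id}{{\rm id}}
\newcommand{\p}{{\partial}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ga}{{\gamma}}
\newcommand{\de}{{\delta}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\io}{{\iota}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\si}{{\sigma}}
\newcommand{\om}{{\omega}}
\newcommand{\Om}{{\Omega}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\MS}{{\medskip}}
\newcommand{\NI}{{\noindent}}
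\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Quasicylinders that do not split}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quasicylinder is a symplectic form on $M\times S^2$ that restricts to a
given form $\om$ on every fiber. Lalonde and McDuff asked in 1995 whether
every quasicylinder is a symplectic product. We show that the answer is no
in every fiber dimension $2n\ge 6$. In each such dimension there is a
closed manifold $M$ that carries infinitely many pairwise
nonsymplectomorphic quasicylinders of area $a$, for a set of $a$ that is
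dense in $(0,\infty)$. The forms differ from the product only near an
isotropic $S^2\times S^1$, and they are distinguished by the associativity
equations of a mapping torus. Associativity also shows that, on every
closed symplectic manifold, the fibrations generated by short Hamiltonian
loops satisfy the nonsqueezing theorem. This removes the weight from
McDuff's weighted nonsqueezing theorem, and our bound on the length of the
loop is optimal.
\end{abstract}

\NI keywords: Hamiltonian fibration, quasicylinder, Hofer norm,
uniqueness of symplectic forms, nonsqueezing theorem

\section{Introduction}

This paper settles two questions about Hamiltonian fibrations over $S^2$
that are left open in McDuff's study~\cite{Mv} of geometric variants of
the Hofer norm. Those variants are defined by minimizing the area of a
fibration, and both questions ask how much the area controls. The first
asks whether it determines the total space of a trivial fibration up to
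symplectomorphism. The second asks whether it bounds the size of embedded
balls when the fibration comes from a short loop. Our main result is a
negative answer to the first. The answer to the second is positive.

Throughout, $(M,\om)$ is a closed connected symplectic manifold of
dimension $2n$. Homology and cohomology have real coefficients unless
others are indicated.

\subsection{Quasicylinders}

The {\bf area} of a symplectic fibration $(P,\Om)\to S^2$ with fiber
$(M,\om)$ is the ratio ${\rm vol}(P,\Om)/{\rm vol}(M,\om)$.

\begin{defn}
A {\bf quasicylinder} with fiber $(M,\om)$ is a symplectic form $\Om$ on
$M\times S^2$ that restricts to $\om$ on each $M\times\{z\}$. It is
{\bf split} if it is taken to a product $\om+\al$, where $\al$ is an area
form on $S^2$, by a diffeomorphism that is the identity on one
fiber.\footnote{In~\cite{LM} the base is a disc and $\Om$ is a product
near the boundary. Collapsing the boundary gives the present definition.
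To go back, one normalizes $\Om$ near a fiber and cuts along that fiber:
see~\cite{Mv}~\S2.1 and~\cite{MSl}~\S2.2.}
\end{defn}

The diffeomorphism need not preserve the other fibers. Quasicylinders
arise whenever one compares two homotopic paths in $\Ham(M)$: one glues
the region under the graph of one Hamiltonian to the region over the graph
of the other. Lalonde and McDuff~\cite{LM} proved that quasicylinders
split when $M$ is a surface, and raised the general question in \S1.3 of
that paper. It returns in~\cite{Mv}~\S1.3. There the Hofer norm $\rho$ is
expressed as an infimum of areas of certain split quasicylinders, while
the fibered norm $\rho_f$ is the corresponding infimum over all
quasicylinders.

\subsection{Results on splitting}

Our main theorem allows arbitrary symplectomorphisms of the total space.

\begin{thm}\label{thm:main}
\begin{itemize}
\item[(i)] For every $n\ge3$ there are a closed symplectic $2n$-manifold
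$M$ and a dense set $\Aa\subset(0,\infty)$ with the following property.
For each $a\in\Aa$ there are infinitely many quasicylinders with fiber $M$
and area $a$, no two of which are symplectomorphic.
\item[(ii)] There is a simply connected K\"ahler manifold $M$ of real
dimension $6$ for which the same holds with $\Aa$ dense in some interval
$(0,a_0)$.
\end{itemize}
\end{thm}

In particular, small area does not force a quasicylinder to be a product,
and neither does large area. In (i), $M$ is the product of a quintic
surface with a torus. In (ii), it is a blow up of $\CP^2\times\CP^1$.
Both examples come from the following general construction.

\begin{thm}\label{thm:gen}
Let $n\ge3$. Given a map $\varphi:S^2\times S^1\to M$, put
$$
B=\varphi_*[S^2\times pt],\qquad \ga=\varphi_*[S^2\times S^1],\qquad
a=\om(B).
$$
Suppose that
\begin{itemize}
\item[(a)] $a>0$, $c_1(B)=n$ and $\ga\ne0$ in $H_3(M)$;
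\item[(b)] there is $x\in H^2(M)$ with $x^2=0$ and $x(B)\ne0$;
\item[(c)] some $\om$-tame almost complex structure $J_M$ has no
nonconstant holomorphic spheres of area $\le a$.
\end{itemize}
Then there are quasicylinders $\Om_k$, $k\ge0$, where $\Om_0=\om+\al$ is
the product of area $a$, such that:
\begin{itemize}
\item[(i)] $\Om_k-\Om_0$ is exact, and is supported in an arbitrarily
small neighborhood of an isotropic submanifold $S^2\times S^1$;
\item[(ii)] $\Om_k+\de\al$ is isotopic to $\Om_0+\de\al$ for every
$\de>0$;
\item[(iii)] if $k\ne l$, no symplectomorphism between $\Om_k$ and
$\Om_l$ acts trivially on $H^2$ and $H^3$, and none is the identity on a
fiber.
\end{itemize}
In particular $\Om_k$ is not split when $k>0$.
\end{thm}

By (i) and (ii) these forms are cohomologous and deformation equivalent,
so they have the same Gromov--Witten invariants. Condition (c) holds
automatically for small $a$, which gives the next result.

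\begin{cor}\label{cor:stab}
Let $M$ be the manifold of Theorem~\ref{thm:main}(ii). For every closed
symplectic manifold $V$ there are nonsplit quasicylinders with fiber
$V\times M$ and arbitrarily small area.
\end{cor}

Here is the idea. The graph of a symplectic sphere of area $a$, taken with
the reversed orientation, is an isotropic section of the product
$M\times S^2$. Near a circle of such sections we write down closed forms
that depend on a complex valued function $\chi$. They are symplectic as
long as $\chi$ has no zeros along a certain interval, and $k$ is the
winding number of $\chi$ there. A symplectomorphism between two of these
forms produces a closed symplectic manifold fibered over a torus. One of
its Gromov--Witten invariants measures the difference of the winding
numbers, and associativity forces that invariant to vanish.

The idea of separating cohomologous forms by one parameter families of
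holomorphic spheres is due to McDuff~\cite{Mex}. Her forms on
$S^2\times T^2\times S^2$ are not isotopic, but they are all pullbacks of
the product form. She obtained nonsymplectomorphic examples by passing to
a blow up in dimension $8$. Smith and Ward~\cite{SW} recently found
nonisotopic, deformation equivalent monotone forms on a simply connected
product with $S^2$. Property (ii) is an instance of the fragility
discussed by Seidel~\cite{Sdehn}, and the invariant we compute is a
parametrized Gromov--Witten invariant in the sense of L\^e--Ono~\cite{LO}
and Buse~\cite{Bu}. The perturbation that makes our forms nondegenerate is
the fibered counterpart of the way Karshon and Slimowitz~\cite{KS} shorten
a circle action near a maximum with a weight equal to $2$. The new
ingredients are a local construction, which needs neither a group action
nor holomorphic spheres in $M$, and the use of associativity to exclude
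symplectomorphisms that are not isotopic to the identity.

\begin{rmk}\rm
The splitting problem remains open when $\dim M=4$, since
Lemma~\ref{le:tube} needs $n\ge3$. Also, Theorem~\ref{thm:main} shows that
the fibrations used to define $\rho_f$ are more general than those used
for $\rho$, but it does not compare the values of these two norms.
\end{rmk}

\subsection{Nonsqueezing for short loops}

Let $P_\la\to S^2$ be the fibration defined by a loop $\la$ in $\Ham(M)$.
Let $\ell^+(\la)$ be the infimum of $\int\max H_t\,dt$ over the mean zero
Hamiltonians that generate loops homotopic to $\la$, and put
$\ell^-(\la)=\ell^+(-\la)$. By~\cite{Mv}~Lemma~1.13, which is based on
work of Polterovich, $\ell^+(\la)$ is also the infimum of the areas of the
symplectic forms $\Om$ on $P_\la$ that are compatible with the fibration.
One says that {\bf nonsqueezing holds for} $\la$ if, for every such $\Om$,
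each symplectically embedded ball $B^{2n+2}(r)$ satisfies
$\pi r^2\le\area(P_\la,\Om)$. Finally, let $\hbar\in(0,\infty]$ be the
least positive area of a class that has a nonzero three point, genus zero
Gromov--Witten invariant in $M$.

\begin{thm}\label{thm:ns}
For every closed $(M,\om)$, nonsqueezing holds for all loops $\la$ with
$\ell^+(\la)+\ell^-(\la)<\hbar$.
\end{thm}

McDuff proved nonsqueezing for short loops when $M$ is spherically
rational (\cite{Mv}~Proposition~1.17). For general $M$ she obtained an
inequality with an undetermined additive weight (Proposition~1.18), and
noted in \S4.4 that her methods do not remove it. Her later
paper~\cite{Mmon} deals with the case $\hbar=\infty$, apart from one
family of possible exceptions. Like that paper, we use relations among the
Gromov--Witten invariants of $P_\la$.

The bound in Theorem~\ref{thm:ns} is optimal. If $M$ is the sphere of area
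$1$ and $\la$ is the full rotation, then $\hbar=1$ and
$\ell^\pm(\la)\le1/2$. The space $P_\la$ is a blow up of $\CP^2$. When the
exceptional sphere has area $\eps$, the fibration has area $1/2+\eps$ and
contains balls of every capacity less than $1$.

\MS
\NI{\bf Organization of the paper.\,\,} The forms are constructed in
\S\ref{sec:tw} and distinguished in \S\ref{sec:gw}.
Theorems~\ref{thm:main} and~\ref{thm:gen} are deduced in \S\ref{sec:ex}.
The proof of Theorem~\ref{thm:ns} is in \S\ref{sec:ns}, and depends only
on \S\ref{ss:prel}.

\section{Twisting the product form}\label{sec:tw}

In this section and the next we assume the hypotheses of
Theorem~\ref{thm:gen}, and rescale so that $a=\pi$ and $x(B)=1$. We write
$X=M\times S^2$.

\subsection{Tubes}

Give $\CP^{n-1}$ the Fubini--Study form $\om_{FS}$ for which lines have
area $\pi$, and let $L$ be the line $P(\C^2\oplus0)$. Give $T^*S^1$ the
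coordinate $\zeta=s+it$, where $t\in S^1$, and the form $ds\wedge dt$.

A {\bf tube} is a symplectic immersion $j:\Nn\to M$ of a neighborhood
$\Nn$ of $L\times S^1$ in $\CP^{n-1}\times T^*S^1$, such that $j_*[L]=B$
and $j$ is injective on each circle $\{z\}\times S^1$, $z\in L$. We put
$\ga_j=j_*[L\times S^1]$.

\begin{lemma}\label{le:tube}
There is a tube with $\ga_j=\ga$.
\end{lemma}
\proof{} We use Gromov's $h$-principle (\cite{Gr}~\S3.4.2; see
also~\cite{EM}). It says that if $(V,\om_V)$ is symplectic with
$\dim V<\dim M$, then a map $V\to M$ that pulls back $[\om]$ to $[\om_V]$
and is covered by a symplectic bundle monomorphism is homotopic to an
immersion that pulls back $\om$ to $\om_V$.

Take $V=L\times T^*S^1$ and the map given by $\varphi$. The cohomological
condition holds because $\om(B)=\pi$. Complex vector bundles over
$V\simeq S^2\times S^1$ are classified by their rank and their degree on
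$S^2$. Since $c_1(B)=n$, we have
$\varphi^*TM\cong TV\oplus\Oo(1)^{n-2}$. Hence there is a symplectic
immersion of $V$ in the given homotopy class, and its normal bundle is
$\Oo(1)^{n-2}$. By the symplectic neighborhood theorem its germ along
$L\times S^1$ extends to a symplectic immersion $j:\Nn\to M$.

It remains to embed the circles. There is $d>0$ such that all maps
$C^1$-close to $j$ separate $(z,t)$ from $(z,t')$ when $0<|t-t'|\le d$.
The pairs $((z,t),(z,t'))$ with $|t-t'|\ge d$ form a compact
$4$-dimensional set of pairs of distinct points of $\Nn$. Choose finitely
many compactly supported Hamiltonian vector fields on $\Nn$ that span
$T\Nn\oplus T\Nn$ at each of these pairs. Let $\psi$ be the time one map
of a generic small linear combination of them. By Sard's theorem the map
$(z,t,t')\mapsto(j\psi(z,t),j\psi(z,t'))$ is transverse to the diagonal of
$M\times M$ on this set. The diagonal has codimension $2n>4$, so it is
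missed. Thus $j\circ\psi$ is a tube.\QED

We identify the base $S^2$ with $L$, and give it the area form
$\al=-\om_{FS}|_L$ together with the corresponding orientation and complex
structure.\footnote{This reversal of orientation makes the graph of
$j|_L$ isotropic.} Put
$$
\Om_0=\om+\al,\qquad \si=[pt\times S^2],\qquad K=\si-B.
$$
Then $\Om_0(K)=0$ and $c_1(K)=2-n$.

A tube gives coordinates on part of $X$, as follows. For
$w=(w_1,\dots,w_{n-1})$ in the unit ball of $\C^{n-1}$ put
$$
r=|w|^2,\qquad H=r+|w_1|^2,\qquad v(w)=(\sqrt{1-r},\,w)\in\C^n.
$$
Let $U$ be the set $\{r<r_0,\ |s|<r_0\}$ in $\C^{n-1}\times T^*S^1$, with
its standard form $\om_U$. Let $\SU(2)$ act on the first two coordinates
of $\C^n$, and consider the map
$$
\SU(2)\times U\to X,\qquad
(g,w,\zeta)\mapsto\bigl(j([g\,v(w)],\zeta),\ [g\,v(0)]\bigr).
$$
It is invariant under the circle action that multiplies $g$ on the right
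by ${\rm diag}(e^{i\phi},e^{-i\phi})$, multiplies $w_1$ by $e^{2i\phi}$,
and multiplies the other coordinates of $w$ by $e^{i\phi}$. The induced
map on $\SU(2)\times_{S^1}U$ is a local diffeomorphism that respects the
projections to $S^2$. By the definition of a tube it is injective on
$\{w=0,\ s=0\}\cong S^2\times S^1$. Hence it is an embedding when $r_0$ is
small. For each $\zeta$, the set $\{w=0\}$ gives a section $Z_\zeta$ of
$X\to S^2$ in the class $K$.

Define a real form $\vartheta$ and a complex form $\be=\be_1+i\be_2$ on
$\SU(2)$ by
$$
g^{-1}dg=\begin{pmatrix}i\vartheta&-\bar\be\\ \be&-i\vartheta\end{pmatrix}.
$$
Then
$$
d\vartheta=2\be_1\wedge\be_2,\qquad d\be=2i\vartheta\wedge\be,\qquad
\al=-\tfrac12d\vartheta=\be_2\wedge\be_1.
$$
Because the orientation was reversed, $\be$ has type $(0,1)$ on the base.
The form $\bar w_1\be$ descends to the quotient by the circle, and
vanishes on the fibers of $X$.

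The pullback of $\om_{FS}$ to the unit sphere has the primitive
$\frac12\im(\bar v\cdot dv)$. Substituting $g\,v(w)$ and $g\,v(0)$ and
subtracting, we find
\begin{equation}\label{eq:prod}
\Om_0=\om_U+d\Bigl(-\tfrac12H\vartheta+\sqrt{1-r}\;\im(\bar w_1\be)\Bigr).
\end{equation}
In particular the submanifold $\{w=0,\ s=0\}$ is isotropic.

\subsection{The twisted forms}\label{ss:forms}

Let $\chi(r,s)$ be a smooth complex valued function that equals
$\sqrt{1-r}$ outside a compact subset of $U$. Define $\Om_\chi$ to be
$\Om_0$ outside the coordinate neighborhood, and inside it put
\begin{equation}\label{eq:chi}
\Om_\chi=\om_U+d\Bigl(-\tfrac12H\vartheta+\im(\chi\,\bar w_1\be)\Bigr).
\end{equation}
Then $\Om_\chi-\Om_0$ is exact, and $\Om_\chi$ restricts to $\om$ on every
fiber. Therefore the $\Om_\chi$-orthogonal complements of the fibers form
a horizontal distribution, on which $\Om_\chi=\ka\,\al$ for some function
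$\ka$. The form is symplectic wherever $\ka>0$.

\begin{lemma}\label{le:kappa}
In the coordinate neighborhood,
$$
\ka=r+|\chi|^2+|w_1|^2\bigl(1+\p_r|\chi|^2\bigr).
$$
The horizontal distribution is given by $\vartheta=0$, $d(w,\zeta)+Y=0$,
where $Y$ is the $1$-form on the base, with values in vertical vector
fields, defined by $\om_U(Y,\cdot)=-d_U\im(\chi\bar w_1\be)$. Along $w=0$
the only nonzero component of $Y$ is its $w_1$-component $\chi\be$.
\end{lemma}
\proof{} We compute on $\ker\vartheta$, which is complementary to the
circle orbits. Write $F=\bar\chi w_1=F_1+iF_2$. On $\ker\vartheta$ we have
$$
\Om_\chi=\om_U+H\al+dF_1\wedge\be_2-dF_2\wedge\be_1.
$$
Contracting with vertical vectors gives the statements about $Y$. Further,
$$
\Om_\chi^{n+1}=(n+1)\bigl(H\om_U^n+
n\,dF_1\wedge dF_2\wedge\om_U^{n-1}\bigr)\wedge\al .
$$
Since $F$ does not depend on $t$, the variable $\zeta$ contributes nothing
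to the second term. Therefore
$$
\ka=H+\sum_\nu\Bigl(\Bigl|\frac{\p F}{\p w_\nu}\Bigr|^2-
\Bigl|\frac{\p F}{\p\bar w_\nu}\Bigr|^2\Bigr)
=H+|\chi|^2+|w_1|^2\,\p_r|\chi|^2,
$$
as claimed. Note that $\chi=\sqrt{1-r}$ gives $\ka=1$.\QED

We now choose $\chi$. Fix cutoff functions $c(r)$ and $b(s)$ with values
in $[0,1]$, supported in $r<r_0$ and $|s|<r_0$. We require that $c$ be
nonincreasing and equal to $1$ near $0$, and that $b=1$ on an open
interval $I$. Let $h$ be a smooth map from $\R$ to the closed unit disc
that equals $1$ outside a compact subset of $I$. For $\la\in[0,1]$ put
\begin{equation}\label{eq:choice}
\chi=\sqrt{1-r}\;\Bigl(1-\la\,c(r)\,b(s)\bigl(1-\eps h(s)\bigr)\Bigr).
\end{equation}
When $\eps=0$ the second factor lies in $[0,1]$ and is nondecreasing in
$r$, so $\p_r|\chi|^2\ge-1$. Hence there is $\eps_0\in(0,1)$, independent
of $h$ and $\la$, such that $\p_r|\chi|^2\ge-3/2$ for $0<\eps\le\eps_0$.
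For such $\eps$, Lemma~\ref{le:kappa} gives
\begin{equation}\label{eq:pos}
\ka\;\ge\;r/2+|\chi|^2 .
\end{equation}

For each $k\ge1$ choose a homotopy $h_\tau$, $\tau\in[0,1]$, of such maps,
where $h_0$ takes values in the unit circle and has degree $k$, and
$h_1\equiv1$. We may assume that $0$ is a regular value of
$(s,\tau)\mapsto h_\tau(s)$. This map then has finitely many zeros, and
their signed count is $\pm k$.

\begin{defn}
For $k\ge1$, $\Om_{j,k}$ is the form $\Om_\chi$ given by $\la=1$ and
$h=h_0$. Its {\bf untwisting path} is the path of closed forms from
$\Om_{j,k}$ to $\Om_0$ obtained by first moving $h$ along $h_\tau$ and
then decreasing $\la$ to $0$. We put $\Om_{j,0}=\Om_0$, with the constant
path.
\end{defn}

By~(\ref{eq:choice}) and~(\ref{eq:pos}), $\ka\ge0$ along the whole
untwisting path. It vanishes only during the first part of the path, and
then only on the spheres $Z_{s+it}$ with $h_\tau(s)=0$. These spheres are
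horizontal, by Lemma~\ref{le:kappa}.

In particular, $\Om_{j,k}$ is a quasicylinder of area $a$. If we add
$\de\al$ with $\de>0$, the untwisting path becomes a path of cohomologous
symplectic forms. So, by Moser's theorem, $\Om_{j,k}+\de\al$ is isotopic
to $\Om_0+\de\al$. Moser's theorem also shows that the isotopy class of
$\Om_{j,k}$ does not depend on $\eps\in(0,\eps_0]$. We may therefore take
$\eps$ as small as we like.

\section{Gromov--Witten invariants of a mapping torus}\label{sec:gw}

This section proves the following result.

\begin{prop}\label{prop:key}
Let $j,j'$ be tubes. Suppose that $\Phi^*\Om_{j,k}=\Om_{j',k'}$ for a
diffeomorphism $\Phi$ of $X$ that acts trivially on $H^2(X)$ and $H^3(X)$.
Then $k\ga_j=\pm k'\ga_{j'}$.
\end{prop}

\subsection{Preliminaries}\label{ss:prel}

We use only the ordinary genus zero Gromov--Witten invariants
$\langle v_1,\dots,v_m\rangle_C$ of closed symplectic manifolds $W$:
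see~\cite{FO}, or~\cite{HS,Hi} for a recent treatment. Here
$v_i\in H^*(W)$, and for a real class $C$ we sum over the integral classes
that map to $C$. The invariants are unchanged by deformation, and can be
computed from the stable maps for any tame $J$. Define $(v*w)_C\in H^*(W)$
by $\int_W(v*w)_C\,z=\langle v,w,z\rangle_C$. We need three standard
properties.

\begin{itemize}
\item[(G1)] If $C\ne0$, inserting the class $1$ gives zero, and inserting
$v\in H^2(W)$ multiplies the invariant by $v(C)$. If $C=0$, only the three
point invariants can be nonzero, and $(v*w)_0=vw$.
\item[(G2)] (Associativity.) For even classes $v_1,\dots,v_4,\theta$, the
sum
$$
\sum_{C+C'=A}\Bigl(\langle v_1,v_2,(v_3*v_4)_{C'},\theta\rangle_C+
\langle(v_1*v_2)_{C'},v_3,v_4,\theta\rangle_C\Bigr)
$$
is symmetric in $v_1,\dots,v_4$. The same holds with $\theta$ omitted.
\item[(G3)] Represent the $v_i$ by differential forms. Suppose that every
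stable map of class $C$ whose marked points lie in the supports of these
forms is regular and has no automorphisms. Then the invariant is the
ordinary integral over the moduli space. In particular it is zero if there
are no such maps.
\end{itemize}

\subsection{The manifold $W$}

Let $\Phi$ be as in Proposition~\ref{prop:key}. We define a path
$\Om^\tau$, $\tau\in[0,1]$, of closed forms in the class $[\Om_0]$, in
four stages:
\begin{enumerate}
\item follow the untwisting path from $\Om_{j,k}$ to $\Om_0$;
\item stay at $\Om_0$;
\item follow the other untwisting path backwards to $\Om_{j',k'}$;
\item stay at $\Om_{j',k'}$.
\end{enumerate}
All families below are taken to be stationary near the ends of each stage.
We keep the notation $h_\tau$ for the reparametrized homotopies, whose
zeros we keep transverse.

Next we choose almost complex structures $J^\tau$ on $X$. In the first
three stages $J^\tau$ is $\om$-tame on the vertical bundle, and on the
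horizontal bundle of $\Om^\tau$ it is the lift of the complex structure of
$S^2$. In stages 1 and 3 its vertical part is the standard structure of
$U$ near the support of the relevant twist. In stage 2 we arrange that
$J^\tau$ is the product $J_M\oplus i$ for all $\tau$ in some open interval
$I_0$. In stage 4 we move $J^\tau$ through $\Om_{j',k'}$-tame structures
to $J^1=\Phi^*J^0$.

Let $\al^\tau$ equal $\al$ in the first three stages, and move linearly to
the cohomologous form $\Phi^*\al$ in the fourth. For small $\de>0$ the
form $\widehat\Om^\tau=\Om^\tau+\de\al^\tau$ tames $J^\tau$ for all $\tau$.
In the first three stages this holds because $\ka+\de>0$, and in the
fourth because taming is an open condition. These forms are cohomologous,
and $\widehat\Om^1=\Phi^*\widehat\Om^0$. Put
$$
X_\Phi=X\times[0,1]/(y,1)\sim(\Phi(y),0),\qquad W=X_\Phi\times\R/\Z,
$$
and call the last coordinate $\tau'$. Give $W$ the almost complex
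structure $J=J^\tau\oplus i$. Write
$\p_\tau\widehat\Om^\tau=d\xi^\tau$, with $\xi^\tau=0$ near $\tau=0,1$.
The form
$$
\widehat\Om^\tau+d\tau\wedge\xi^\tau+R\,d\tau\wedge d\tau'
$$
on $W$ is closed, and it tames $J$ when $R$ is large. Thus $W$ is a closed
symplectic manifold.

The projection of $W$ to the $(\tau,\tau')$-torus is holomorphic, so every
genus zero stable map lies in one fiber. Let $\io:X\to W$ be the inclusion
of a fiber with $\tau\in I_0$. All classes in $H^2(X)$ and $H^3(X)$ extend
to $X_\Phi$, because $\Phi$ fixes them. In particular we may regard
$H_2(X)$ as a subspace of $H_2(W)$. By the {\bf area} of $C\in H_2(X)$ we
will mean $\Om_0(C)$.

Fix $\eta\in H^3(M)$. Extend its pullback to a class on $X_\Phi$, and
represent this by a form $\widetilde\eta$ that is pulled back from $M$
when $\tau\in I_0$. Put
$$
\theta=[d\tau'\wedge\widetilde\eta\,]\in H^4(W),\qquad
N=\langle\theta\rangle_K .
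$$
We will calculate $N$ in two ways.

\subsection{The spheres of area zero}

\begin{lemma}\label{le:count}
There are no stable maps of negative area. If $\eps$ is sufficiently
small, then
$$
N=\pm k\,\eta(\ga_j)\pm k'\,\eta(\ga_{j'}),
$$
where the signs do not depend on $\eta$.
\end{lemma}
\proof{} For all $\tau$ and all tangent vectors $v\ne0$ of $X$ we have
$\Om^\tau(v,J^\tau v)\ge0$. Equality holds only for horizontal vectors at
points where $\ka=0$. This proves the first statement. It also shows that
a nonconstant sphere of area zero covers one of the spheres $Z_{s+it}$
with $h_\tau(s)=0$. Since $K$ has area zero and has degree one over $S^2$,
the unmarked stable maps of class $K$ are exactly these embedded spheres.
Thus the moduli space is a union of tori with coordinates $(t,\tau')$, one
for each zero $(s,\tau)$ of the homotopies in stages 1 and 3.

We claim that these spheres are regular. Near one of them
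$\chi=\eps\sqrt{1-r}\,h_\tau(s)$. Hence $Y=\eps Y_1$, where $Y_1$ does not
depend on $\eps$. By Lemma~\ref{le:kappa}, a nearby section
$(w,\zeta,\tau+i\tau')$ over $S^2$ is holomorphic when
$$
\bar\p(w,\zeta,\tau+i\tau')+\eps\,Y_1^{0,1}=0 .
$$
Here $\bar\p$ is defined by the unitary connection $\ker\vartheta$. The
coordinate $w_1$ takes values in $TL$ and the other coordinates of $w$ in
the normal bundle of $L$. As the orientation of $L$ has been reversed, the
linearized operator has the form $D_0+\eps D_1$, where $D_1$ has order
zero and $D_0$ is the $\bar\p$-operator of
$$
\Oo(-2)\oplus\Oo(-1)^{n-2}\oplus\Oo\oplus\Oo .
$$
The kernel of $D_0$ is the space $\C^2$ of constant variations of $\zeta$
and $\tau+i\tau'$. Its cokernel is $H^{0,1}(S^2,\Oo(-2))\cong\C$. This
cokernel is spanned by $\be$. Indeed, $\be$ is a nonzero
$\SU(2)$-invariant $(0,1)$-form with values in $\Oo(-2)$. If it were
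$\bar\p$-exact, averaging would give a nonzero invariant smooth section of
$\Oo(-2)$, and there is none.

By the last statement of Lemma~\ref{le:kappa}, the map
$\ker D_0\to{\rm coker\,}D_0$ induced by $D_1$ is
\begin{equation}\label{eq:obs}
(\dot s+i\dot t,\ \dot\tau+i\dot\tau')\;\longmapsto\;
(\dot s\,\p_sh+\dot\tau\,\p_\tau h)\,[\be].
\end{equation}
It is onto because the zero of $h$ is transverse. Hence $D_0+\eps D_1$ is
onto for small $\eps>0$. The operator does not depend on $(t,\tau')$ and
there are finitely many zeros, so one choice of $\eps$ works for all the
spheres.

Since $D_0$ is complex linear, the orientation of the moduli space is the
one induced on the kernel of~(\ref{eq:obs}) by the complex orientations of
its domain and target. Up to a fixed sign, this is $dt\wedge d\tau'$
multiplied by the sign of the zero of $h$. By (G3), each torus contributes
to $N$ the integral of $d\tau'\wedge\widetilde\eta$ over the cycle
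$S^2\times S^1\times S^1$ that its spheres sweep out. In stage 1 this is,
again up to a fixed sign, $\eta(\ga_j)$ times the sign of the zero. The
signs of the zeros add up to $\pm k$. Stage 3 is treated in the same
way.\QED

\subsection{Using associativity}

Let $f\in H^2(X)$ be the pullback of the positive generator of
$H^2(S^2,\Z)$. Every $v\in H^*(X)$ can be written uniquely as $v_0+v'f$
with $v_0,v'\in H^*(M)$. For $v\in H^*(W)$ we write $v'$ for $(\io^*v)'$.

\begin{lemma}\label{le:restr}
Let $C\ne0$ be a class of area $\le a$.
\begin{itemize}
\item[(i)] For even $v,w\in H^*(W)$, the class $\io^*(v*w)_C$ equals
$v'w'$ if $C=\si$, and is zero otherwise.
\item[(ii)] The invariant $\langle v_1,\dots,v_m,\theta\rangle_C$ depends
on the $v_i$ only through the classes $\io^*v_i$.
\end{itemize}
\end{lemma}
\proof{} By hypothesis (c), the only nonconstant spheres of area $\le a$
that lie over $\tau\in I_0$ are the spheres $pt\times S^2$. They are
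regular and lie in the class $\si$.

To prove (i), pair $(v*w)_C$ with the pushforward $\io_!z$ of a class
$z\in H^*(X)$. This pushforward has a representative supported over $I_0$,
so (G3) applies. The result is zero if $C\ne\si$. If $C=\si$, integration
over the three marked points gives $\int_Mv'w'z'=\int_Xv'w'z$.

To prove (ii), suppose that $\io^*v_1=0$. Write $v_1=y_1+[d\tau']y_2$ with
$y_1,y_2\in H^*(X_\Phi)$. We may represent the two factors $[d\tau']$ in
$[d\tau']y_2$ and in $\theta$ by forms on the circle with disjoint
supports. No stable map meets both supports, so the term with $y_2$
contributes nothing. The class $y_1$ vanishes on the part of $X_\Phi$
where $\tau\notin I_0$, since this part is homotopy equivalent to a fiber.
So $y_1$ has a representative supported over $I_0$, and (G3) applies
again. The invariant is zero if $C\ne\si$. It is also zero if $C=\si$: over
$I_0$ the form $\widetilde\eta$ is pulled back from $M$, so the integrand
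vanishes on the directions that move the last marked point along its
sphere.\QED

\begin{lemma}\label{le:zero}
$N=0$.
\end{lemma}
\proof{} Let $C$ be as in Lemma~\ref{le:restr}, and let $v_i\in H^*(X)$ be
classes that extend to $W$. Write $[v_1,\dots,v_m]_C$ for the invariant
whose insertions are these extensions together with $\theta$. It is well
defined by Lemma~\ref{le:restr}(ii).

Apply (G2) in the class
$$
A=K+\si=2\si-B,
$$
which has area $a$. By Lemma~\ref{le:count}, both $C$ and $C'$ have area
in $[0,a]$ in every nonzero term. The terms with $C=0$ vanish by (G1). By
Lemma~\ref{le:restr}, the only other terms that can be nonzero have
$(C,C')=(A,0)$ or $(K,\si)$. Therefore the expression
\begin{eqnarray*}
E(v_1,v_2;v_3,v_4)&=&[v_1,v_2,v_3v_4]_A+[v_1v_2,v_3,v_4]_A\\
&&+\;[v_1,v_2,v_3'v_4']_K+[v_1'v_2',v_3,v_4]_K
\end{eqnarray*}
is symmetric in its four arguments.

We evaluate it on $f$, $x$ and $p=fx$, all of which extend to $W$. We have
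$$
f^2=x^2=fp=xp=0,\qquad f'=1,\quad x'=0,\quad p'=x,
$$
$$
f(A)=2,\qquad f(K)=1,\qquad x(A)=x(K)=-1 .
$$
Put $Q=[p,p]_A$. Using (G1), we find
$$
\begin{array}{lclcl}
E(f,f;x,p)&=&[1,x,p]_K&=&0,\\[2pt]
E(f,x;f,p)&=&[p,f,p]_A+[f,x,x]_K&=&2Q+N,\\[2pt]
E(x,x;f,p)&=&[x,x,x]_K&=&-N,\\[2pt]
E(x,f;x,p)&=&[p,x,p]_A&=&-Q.
\end{array}
$$
The first two lines give $2Q+N=0$, and the last two give $Q=N$. Hence
$3N=0$.\QED

\NI{\bf Proof of Proposition~\ref{prop:key}.\,\,}
By Lemmas~\ref{le:count} and~\ref{le:zero}, one of the two classes
$k\ga_j\pm k'\ga_{j'}$ is annihilated by every $\eta\in H^3(M)$.\QED

\section{The examples}\label{sec:ex}

\NI{\bf Proof of Theorem~\ref{thm:gen}.\,\,}
Take a tube $j$ with $\ga_j=\ga$ and put $\Om_k=\Om_{j,k}$. Parts (i) and
(ii) were proved in \S\ref{sec:tw}. Since $\ga\ne0$, the first statement
in (iii) follows from Proposition~\ref{prop:key}.

For the second, it suffices to show that a symplectomorphism $\Phi$
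between $\Om_k$ and $\Om_l$ that is the identity on a fiber acts trivially
on $H^*(X)$. Such a map fixes $f$, which is Poincar\'e dual to the fiber.
It takes $v\in H^*(M)$ to $v+zf$ for some $z\in H^*(M)$, and hence fixes
$wf$ for every $w\in H^*(M)$. By (ii), all the forms $\Om_k$ have the
Gromov--Witten invariants of the product. By (c), $\si$ is the only class
of area $a$ that has a nonzero invariant, so $\Phi_*\si=\si$. Computing
with $J_M\oplus i$, we get
$$
0=\langle v,wf\rangle_\si=\langle v+zf,wf\rangle_\si=\int_Mzw
$$
for all $w$. Thus $z=0$.\QED

The next lemma supplies the classes $B$.

\begin{lemma}\label{le:dense}
Let $\Lambda$ be a lattice of rank $\ge3$. Suppose given a surjective
homomorphism $c_1:\Lambda\to\Z$, an injective homomorphism
$\om:\Lambda\to\R$, and a homomorphism $x:\Lambda\to\R$ that is not a
multiple of $c_1$. Then, for each integer $n$, the set
$\{\om(B):c_1(B)=n,\ x(B)\ne0\}$ is dense in $\R$.
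\end{lemma}
\proof{} The group $\om(\ker c_1)$ has rank $\ge2$ and so is dense. Hence
so is its coset $\om(c_1^{-1}(n))$. Density also implies that, for each
$\de>0$, $\ker c_1$ is generated by its elements $C$ with $|\om(C)|<\de$.
One of these has $x(C)\ne0$. If $x(B)=0$, replace $B$ by $B+C$.\QED

\NI{\bf Proof of Theorem~\ref{thm:main}.\,\,}
We first describe the manifolds. In both cases $\om$ will be injective on
$H_2(M,\Z)$.

For (i), let $\Sigma\subset\CP^3$ be a very general quintic surface. It
contains no rational curves, by Xu~\cite{Xu}. It is simply connected, its
intersection form is indefinite of rank $53$, and $c_1(\Sigma)$ is
primitive because $c_1^2=5$. Put $M=\Sigma\times\T$, where $\T$ is a
complex torus of real dimension $2n-4$. Perturb a product K\"ahler form to
a product form $\om$, translation invariant on $\T$, that is injective on
$H_2(M,\Z)$ and still tames the complex structure. Then (c) holds for
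every $a$. Choose $x\ne0$ in $H^2(\Sigma)$ with $x^2=0$; it is not a
multiple of $c_1$. Lemma~\ref{le:dense} applies to $H_2(\Sigma,\Z)$, and
gives classes $B$ whose areas are dense in $(0,\infty)$. For $\varphi$ we
take the product of a sphere of class $B$ with an essential circle in
$\T$.

For (ii), let $M$ be the blow up of $\CP^2\times\CP^1$ along
$\Gamma\times pt$, where $\Gamma$ is a smooth plane cubic. Then $M$ is
simply connected, $H_2(M,\Z)=\Z^3$, and
$H_3(M,\Z)\cong H_1(\Gamma,\Z)=\Z^2$. Give $M$ a K\"ahler form $\om$ that
comes from a sufficiently small blow up and is injective on $H_2(M,\Z)$.
Let $x$ be the pullback of the generator of $H^2(\CP^1)$. On a fiber of
the exceptional divisor $c_1=1$ and $x=0$, so Lemma~\ref{le:dense} applies
to $H_2(M,\Z)$. Condition (c) holds when $a$ is less than the least area
$a_0$ of a rational curve. Since $M$ is simply connected, the Hurewicz map
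is onto in degrees $2$ and $3$. Hence any $B$ and any nonzero integral
$\ga$ are realized by a map
$\varphi:S^2\times S^1\to S^2\vee S^3\to M$.

Now fix $B$ in either example, and suppose that $\Phi^*\Om_k=\Om_l$ for
some diffeomorphism $\Phi$. We must show that $k=l$. Because $\om$ is
injective on $H_2(M,\Z)$, the kernel of $[\Om_0]$ on $H_2(X,\Z)$ is
generated by $K$. Since $c_1(K)=2-n\ne0$, the pair $([\Om_0],c_1)$ is
injective on $H_2(X,\Z)$. But $\Phi$ preserves both classes. Therefore it
acts trivially on $H^2(X)$.

\MS
\NI{\bf Claim:\,\,} {\it There is a symplectomorphism $G$ of $M$ such that
$G\times\id$ and $\Phi$ have the same action on $H^2(X)$ and $H^3(X)$.}

\MS
\NI{\bf Proof of Claim:\,\,} In (i), the action of $\Phi$ on
$H^1(X,\Z)=H^1(\T,\Z)$ is induced by a linear automorphism of $\T$. This
automorphism acts trivially on $H^2(\T)\subset H^2(X)$, and so is
symplectic. Let $G$ be its product with the identity of $\Sigma$. The
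claim follows because $H^3(X)$ is spanned by products of classes of
degrees $1$ and $2$.

In (ii), $\Phi$ preserves the nondegenerate skew form
$\int_X\eta_1\eta_2f$ on $H^3(X,\Z)=H^3(M,\Z)$. So it acts by an element
of ${\rm SL}(2,\Z)$. The family of smooth plane cubics has monodromy group
${\rm SL}(2,\Z)$. Fix finitely many loops in this family whose monodromies
generate that group. If the blow up is small, the manifolds over these
loops carry smoothly varying K\"ahler forms in the class $[\om]$. Moser's
theorem then gives symplectomorphisms of $M$ that act trivially on
$H^2(M)$ and generate ${\rm SL}(2,\Z)$ on $H^3(M)$. This proves the claim.

\MS
Since $(G\times\id)^*\Om_{j,k}=\Om_{G^{-1}j,\,k}$, we may apply
Proposition~\ref{prop:key} to $(G\times\id)^{-1}\circ\Phi$ and the tubes
$G^{-1}j$ and $j$. It gives $k\,G^{-1}_*\ga=\pm l\,\ga$. The nonzero
integral classes $G^{-1}_*\ga$ and $\ga$ have the same divisibility. Hence
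$k=l$.\QED

\NI{\bf Proof of Corollary~\ref{cor:stab}.\,\,}
Use Lemma~\ref{le:dense} to find $B\in H_2(M,\Z)$ with $x(B)\ne0$,
$2c_1(B)=\dim(V\times M)$ and arbitrarily small positive area. Choose
$\varphi$ as above, with values in $pt\times M$, and apply
Theorem~\ref{thm:gen} to $V\times M$.\QED

\section{The nonsqueezing theorem}\label{sec:ns}

Now let $M$ be arbitrary, let $P=P_\la$, and write
$\ell^\pm=\ell^\pm(\la)$. Let $\io:M\to P$ be the inclusion of a fiber and
put $f=\io_!1$. Let $u\in H^2(P)$ be the coupling class, so that
$\io^*u=[\om]$ and $u^{n+1}=0$. A compatible symplectic form has class
$u+\area(P,\Om)f$.

We work with even cohomology, and take as coefficients the series
$\sum c_iq^{e_i}$ with real exponents $e_i\to\infty$. We write $O(q^e)$
for an expression whose exponents are all $\ge e$, and $o(1)$ for one
whose exponents are all positive. The quantum product on $M$ is
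$y*z=\sum_C(y*z)_C\,q^{\om(C)}$. By the definition of $\hbar$,
\begin{equation}\label{eq:hbar}
y*z=yz+O(q^\hbar),\qquad y,z\in H^*(M).
\end{equation}
On $P$ we put
$$
v*w=\sum_{f(C)=0}(v*w)_C\,q^{u(C)},\qquad
\lla v_1,\dots,v_m\rra=\sum_{f(C)=1}\langle v_1,\dots,v_m\rangle_C\,q^{u(C)},
$$
and extend both operations linearly over the coefficients. Note that
$v*w=vw+o(1)$ for $v,w\in H^*(P)$. We need the following facts about
Seidel's representation~\cite{Seid}. In this generality they are proved
in~\cite{Mq}, following~\cite{LMP}.

\begin{itemize}
\item[(S1)] $\io^*(v*w)=\io^*v*\io^*w$, or equivalently
$v*\io_!y=\io_!(\io^*v*y)$.
\item[(S2)] There is an even quantum class $S_\la$ on $M$ such that
$\lla\io_!y,\io_!z\rra=\int_M(S_\la*y)\,z$ for all $y,z$. Moreover
$S_\la*S_{-\la}=1$.
\end{itemize}

A section class with a nonzero invariant has positive area for every
compatible form. Hence $\lla v_1,\dots,v_m\rra=O(q^{-\ell^+})$ for
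$v_i\in H^*(P)$. In particular $S_\la=O(q^{-\ell^+})$, and likewise
$S_{-\la}=O(q^{-\ell^-})$.

\begin{lemma}\label{le:iter}
For every even quantum class $y$ on $M$,
$$
\lla u^{*(n+1)},\io_!y\rra=
\sum_{i=0}^n\lla u,\ \io_!(\om^{*i}*y),\ \io_!(\om^{*(n-i)})\rra .
$$
\end{lemma}
\proof{} We may choose $J$ so that $P\to S^2$ is holomorphic. Then no
class with $f(C)<0$ is represented, and (G2) for section classes reads
$$
\lla u*w,\io_!y,f\rra+\lla u,w,f*\io_!y\rra=
\lla u*\io_!y,w,f\rra+\lla u,\io_!y,w*f\rra .
$$
By (S1), $f*\io_!y=0$ and $w*f=\io_!\io^*w$. By (G1), inserting $f$ does
not change a section invariant. Therefore
$$
\lla u*w,\io_!y\rra=\lla w,\io_!(\om*y)\rra+\lla u,\io_!y,\io_!\io^*w\rra .
$$
Apply this $n+1$ times, starting with $w=u^{*n}$. The term that remains
at the end has the insertion $1$, and so vanishes.\QED

\NI{\bf Proof of Theorem~\ref{thm:ns}.\,\,}
Let $\mu_+$ and $\mu_-$ be the $H^0$-components of $S_\la$ and $S_{-\la}$.
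By hypothesis, every expression that is $O(q^{\hbar-\ell^+-\ell^-})$ is
$o(1)$. Hence (S2) and~(\ref{eq:hbar}) give
\begin{equation}\label{eq:mu}
\mu_+\mu_-=1+o(1).
\end{equation}
We now evaluate both sides of Lemma~\ref{le:iter} for $y=S_{-\la}$.

Since $u^{n+1}=0$, we have $u^{*(n+1)}=o(1)$. The restriction of this
class to the fiber is $\om^{*(n+1)}=O(q^\hbar)$. By the Wang sequence, the
kernel of $\io^*$ is the image of $\io_!$. Therefore
$u^{*(n+1)}=\io_!z+O(q^\hbar)$ for some $z=o(1)$. By (S2), the left hand
side is
$$
\int_Mz+O(q^{\hbar-\ell^+-\ell^-})=o(1).
$$

Let a dot denote the operator $q\,d/dq$. For $y_1,y_2\in H^*(M)$, (G1),
(S2) and~(\ref{eq:hbar}) give
$$
\lla u,\io_!y_1,\io_!y_2\rra=q\frac d{dq}\int_M(S_\la*y_1)\,y_2=
\int_M\dot S_\la\,y_1y_2+O(q^{\hbar-\ell^+}).
$$
Extend this linearly, and use~(\ref{eq:hbar}) to replace the remaining
quantum products by cup products. We find that the right hand side is
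$$
(n+1)\int_M\dot S_\la\,S_{-\la}\,\om^n+o(1)=
(n+1)\,\dot\mu_+\mu_-\int_M\om^n+o(1).
$$
Hence $\dot\mu_+\mu_-=o(1)$. On the other hand, (\ref{eq:mu}) shows that
$\mu_+\ne0$, and that $\dot\mu_+\mu_-=e+o(1)$, where $e$ is the least
exponent of $\mu_+$. Thus $e=0$.

By (S2), $\mu_+=\lla f,pt\rra$, where $pt$ is the class dual to a point.
So there is a section class $C$ with $u(C)=0$ and
$\langle pt\rangle_C\ne0$. In the language of~\cite{Mv} this is a good
section of weight $0$. For every compatible $\Om$ and every tame $J$, each
point of $P$ lies on a stable map of class $C$, and
$\Om(C)=\area(P,\Om)$. Gromov's monotonicity argument, as
in~\cite{Mv}~Lemma~4.7, now gives $\pi r^2\le\area(P,\Om)$.\QED

\end{document}
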